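\documentclass{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFm}{\mathrm{ZF}^{-}}
\newcommand{\ZFc}{\mathrm{ZF}^{-}_{\mathrm c}}
\newcommand{\K}{\mathcal K}
\newcommand{\Su}{\mathcal S}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[Anti-foundation and Rigid Trees without Choice]{Anti-foundation
Axioms and Rigid Trees\\ in Set Theory without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forster showed that, even without the axiom of choice, Aczel's
anti-foundation axiom has the same stratified consequences as Foundation.
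We determine the stratified consequences of the other three standard
anti-foundation axioms, over set theory with Collection but without Choice
or Foundation. For Scott's axiom they are axiomatised by the statement that
every set injects into a rigid tree, and for Finsler's axiom by Frucht's
theorem. Boffa's axiom adds none. We prove that the four resulting theories
are distinct.

We also show that, in contrast with Aczel's axiom, neither Scott's nor
Finsler's axiom suffices to derive Collection from Replacement, to define
cardinal numbers, or to derive Choice from Multiple Choice.
\end{abstract}

\maketitle

\section{Introduction}

An anti-foundation axiom says which graphs occur as the membership graphs of
sets. The four standard ones are due to Aczel (AFA), Scott (SAFA), Finsler
(FAFA) and Boffa (BAFA), and all are treated in Aczel's book~\cite{aczel}.
They are usually regarded as making no difference to ordinary mathematics
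(see for instance~\cite{hazen00,simpson}). With the axiom of choice (AC)
this is easy to justify, since every structure has a copy on an ordinal.
Our aim is to find out what happens without AC.

In that setting Foundation does real work. It gives Scott's definition of
cardinal numbers, the Collection scheme, and the implication from Multiple
Choice (MC) to AC~\cite[Chapters 9 and 11]{jech}. It also gives Frucht's
theorem that every group is the automorphism group of a graph, which
Pinsky~\cite{pinsky} showed to be unprovable when both axioms are dropped.
Each anti-foundation axiom might therefore have mathematical consequences of
its own.

The usual way to make this precise is through \emph{stratified} sentences.
These include all first-order statements about the category of sets and
functions. Building on work of Coret~\cite{coret}, Forster~\cite{forster}
proved that Foundation and AFA have the same stratified consequences as
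\emph{Coret's axiom}, which says that every set is in bijection with a
wellfounded set. Recently Chen and Ju~\cite{chenju} showed that SAFA and
FAFA both imply Frucht's theorem. This leaves the following picture.

\begin{center}
\begin{tabular}{lll}
\toprule
Axiom & Known to imply & Exact stratified content\\
\midrule
Aczel & Coret's axiom & Coret's axiom\\
Scott & Frucht's theorem & ?\\
Finsler & Frucht's theorem & ?\\
Boffa & & ?\\
\bottomrule
\end{tabular}
\end{center}

We complete the last column, using two principles about \emph{rigid}
structures, that is, structures with no non-trivial automorphism.

\begin{quote}
\textbf{RT}: Every set injects into a rigid tree.

\textbf{RG}: Every set injects into a rigid graph.
\end{quote}

Over a base theory with Collection, the content of Scott's axiom is exactly
RT, the content of Finsler's axiom is exactly RG, and Boffa's axiom is
conservative. The principle RG is equivalent to Frucht's
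theorem~\cite[Sections 2--4]{chenju}.

We then show that no two rows of the table agree. The delicate case is that
of Scott and Finsler, which needs a set that fits into a rigid graph but
into no rigid tree. An isomorphism of trees can be assembled from unrelated
symmetries on different branches. We find a permutation model in which such
patched isomorphisms exist, although the symmetries they are made from do
not.

Finally, we turn to the uses of Foundation that concern the universe as a
whole. Hazen~\cite{hazen02} raised the question of defining cardinals
under anti-foundation. Under AFA this can be done. We show that under SAFA
and FAFA it cannot, even with parameters, and that Collection can fail as
well.

\subsection{Related work}

The closest work is that of Chen and Ju~\cite{chenju}. They study the
uniqueness half of Finsler's axiom, which also follows from Foundation, and
show that it does not imply Coret's axiom. Our results concern the full
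axioms. They also use a permutation model on a tree of atoms whose nodes are
distinguished by the absence of bijections. The binary tree in
Section~\ref{sec:binary} rests on the same phenomenon.

Building a universe out of graphs goes back to Rieger~\cite{rieger},
Boffa~\cite{boffa} and Aczel~\cite{aczel}; see Ju~\cite{ju} for a recent
account. Section~\ref{sec:universes} carries these constructions out without
choice, and its back-and-forth argument is in the tradition
of~\cite{coret,forster}. We use the description of Scott's sets as the trees
in which, at every depth, siblings have non-isomorphic subtrees. This is due
to D'Agostino and Visser~\cite{dagostino}, and Gylterud, Stenholm and
Veltri~\cite{gsv} developed it constructively, in homotopy type theory.

Vector spaces without linear functionals first appeared in the permutation
models of L\"auchli~\cite{lauchli}. Gauntt~\cite{gauntt} and
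L\'evy~\cite{levy} proved that cardinality is undefinable without Choice and
Foundation. Section~\ref{sec:cardinals} follows the classical plan of letting
each set involve only a small part of the atoms. The new difficulty is that
under our axioms isomorphic transitive sets are equal, so the model cannot
contain interchangeable atoms.

\subsection{Contributions}

We prove the following.

\begin{itemize}
\item Exact axiomatisations of the stratified consequences of SAFA, FAFA and
BAFA (Theorem~\ref{thm:main}).
\item SAFA is consistent with MC and the failure of AC
(Theorem~\ref{thm:binary}).
\item FAFA is consistent with the failure of RT. In particular, Frucht's
theorem does not imply RT (Theorem~\ref{thm:vector}).
\item SAFA and FAFA each have a model in which Collection fails and
cardinality is not definable (Theorem~\ref{thm:cardinals}).
\end{itemize}

\subsection{Outline of the paper}

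\textbf{Section~\ref{sec:graphs}} states the axioms, proves the closure
properties of the associated classes of graphs, and relates these classes to
RT and RG.

\textbf{Section~\ref{sec:universes}} builds a universe from each class and
proves the conservativity theorem.

\textbf{Section~\ref{sec:separation}} separates the four axioms by
permutation models.

\textbf{Section~\ref{sec:cardinals}} treats Collection and cardinal numbers.

\subsection{Notation and conventions}

We write $\ZFm$ for ZF without Foundation. It contains Power Set and
Replacement, and $\ZFc$ is its extension by the Collection scheme. We work
in $\ZFm$ unless we say otherwise. Independence results assume that ZF is
consistent. The theory $\ZFm$ proves that transitive closures $\TC(x)$
exist. It also proves that every set $X$ has a copy disjoint from any given
set, namely $X\times\{\alpha\}$ for a suitable ordinal $\alpha$.

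A formula is \textbf{stratified} if its variables can be given types in
$\omega$ so that $x$ and $y$ have the same type whenever $x=y$ occurs, and
the type of $y$ is one more than that of $x$ whenever $x\in y$ occurs. We
state MC as follows: for every family of disjoint non-empty sets, some set
meets each member in a non-empty finite set. With Kuratowski's definitions
of pairs and of finiteness, AC, MC, RT and RG are all stratified.

\section{Graphs and trees}\label{sec:graphs}

In this section we collect the facts about graphs that the model
constructions need. None of the arguments uses choice.

\subsection{The four axioms}

A \textbf{graph} is a set $G$ of nodes with a set $\ch(a)\subseteq G$ of
children for each node $a$. A transitive set is a graph with $\ch(x)=x$. A
subgraph is \textbf{closed} if it contains the children of its nodes, and
$G[a]$ is the least closed subgraph containing $a$, pointed at $a$. An
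\textbf{embedding} is an injection $e$ with $\ch(e(a))=e[\ch(a)]$.

A \textbf{tree} is a graph $T=T[r]$ in which the root $r$ has no parent and
every other node has exactly one. The \textbf{unfolding} of $G$ at $a$ is the
tree of finite paths from $a$. A map $q\colon T\to G$ is a
\textbf{covering} if it maps each $\ch(x)$ bijectively onto $\ch(q(x))$. In
that case $T[x]$ is isomorphic to the unfolding at $q(x)$, by sending a node
to the image of the path leading to it.

\begin{definition}
A graph $G$ is
\begin{itemize}
\item \textbf{extensional} if $\ch(a)=\ch(b)$ implies $a=b$;
\item a \textbf{Finsler graph} if it is extensional and $G[a]\cong G[b]$
implies $a=b$;
\item a \textbf{Scott graph} if distinct nodes have non-isomorphic
unfoldings.
\end{itemize}
\end{definition}

Every wellfounded transitive set is a Scott graph, by $\in$-induction, and
every Scott graph is a Finsler graph. A graph has at most one embedding into
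a given Finsler graph, because an embedding preserves the isomorphism type of
each $G[a]$. In particular, Finsler graphs are rigid.

\begin{definition}
The anti-foundation axioms are the following statements.
\begin{itemize}
\item \textbf{AFA}: On every graph there is exactly one function $d$ with
$d(a)=d[\ch(a)]$ for all $a$, called its decoration.
\item \textbf{SAFA}: A graph is isomorphic to a transitive set if and only if
it is a Scott graph.
\item \textbf{FAFA}: A graph is isomorphic to a transitive set if and only if
it is a Finsler graph.
\item \textbf{BAFA}: If $G$ is extensional, every isomorphism from a closed
subgraph of $G$ onto a transitive set extends to an isomorphism from $G$
onto a transitive set.
\end{itemize}
\end{definition}

\textbf{Remark:} SAFA and FAFA are often stated only for graphs of the form
$G[a]$. That version makes each $G[a]$ the picture of a unique set, so it
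implies ours by Replacement.

For comparison, we record what Aczel's axiom gives. This is essentially
known~\cite{forster}, and the approximations in the proof are a variant of
those of Barwise and Moss~\cite{barwisemoss}. A \textbf{cardinality
function} is a class function $C$ such that $C(X)=C(Y)$ exactly when $X$ and
$Y$ are in bijection.

\begin{proposition}\label{prop:afa}
AFA implies Coret's axiom, Collection, the existence of a definable
cardinality function, and $\mathrm{MC}\to\mathrm{AC}$.
\end{proposition}

\begin{proof}
Let $t$ be transitive. For $x\in t$ define wellfounded sets
$x^\alpha=\{\langle\beta,y^\beta\rangle:\beta<\alpha,\ y\in x\}$. The
equivalence relations $x^\alpha=y^\alpha$ on $t$ decrease with $\alpha$, so
two consecutive ones agree. Their common value is a bisimulation. Its two
projections decorate the same graph, so it is equality. This proves Coret's
axiom.

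Hence every set is a value of the decoration of a graph in some $V_\alpha$.
For fixed $\alpha$ these values form a set. This gives a rank function on
the universe, and with it Collection and Scott's definition of cardinals.
Finally, MC implies AC among the wellfounded sets~\cite[Theorem 9.1]{jech},
and hence everywhere by Coret's axiom.
\end{proof}

\subsection{Extension and amalgamation}

From now on $\K$ is one of three classes: Scott graphs, Finsler graphs or
extensional graphs. The \textbf{axiom of $\K$} is SAFA, FAFA or BAFA
respectively. Each class is preserved under isomorphism, passage to closed
subgraphs, and unions of chains of closed subgraphs.

Let $G^+$ be obtained from $G$ by adding, for each $X\subseteq G$ not of the
form $\ch(a)$, a new node whose set of children is $X$.

\begin{lemma}\label{lem:plus}
If $G\in\K$ then $G^+\in\K$.
\end{lemma}

\begin{proof}
The graph $G^+$ is extensional, and all children of its nodes lie in $G$. In
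the Scott case, an isomorphism between the unfoldings at $a$ and $b$ matches
the children of $a$ with children of $b$ that have isomorphic unfoldings.
Matched children are therefore equal, so $\ch(a)=\ch(b)$ and $a=b$. The
Finsler case is the same, with $G^+[a]$ in place of the unfolding.
\end{proof}

\begin{lemma}[Amalgamation]\label{lem:amalg}
Let $e_i\colon G\to G_i$, for $i$ in a non-empty set $I$, be embeddings
between graphs in $\K$. There are $H\in\K$ and embeddings
$h_i\colon G_i\to H$ such that $h_ie_i$ does not depend on $i$.
\end{lemma}

\begin{proof}
We take $H$ to be a quotient of the disjoint union of the $G_i$. Call an
equivalence relation on this union \emph{good} if it is equality on each
$G_i$, and related nodes have the same set of classes of children. The
quotient by a good relation is a graph in which every $G_i$ embeds.

For extensional graphs, start with the good relation that identifies the
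copies of each node of $G$. Given a good relation, relate two nodes when
they have the same set of classes of children. This relation contains the
given one, and it is good because each $G_i$ is extensional. Iterate, taking
unions at limits. The iteration stabilises, and the final quotient is
extensional.

For Scott and Finsler graphs, identify $a\in G_i$ with $b\in G_j$ when
$G_i[a]\cong G_j[b]$. This relation is good. In the quotient, each $H[a]$ is
in $\K$, and $H[a]\cong H[b]$ implies $a=b$.

In the Finsler case, suppose $\ch(a)=\ch(b)$. If $a\in H[b]$ or $b\in H[a]$,
then $a=b$ by extensionality of that graph. Otherwise, exchanging $a$ for
$b$ is an isomorphism $H[a]\cong H[b]$, and again $a=b$.

In the Scott case, suppose $a$ and $b$ have isomorphic unfoldings. Then each
node of $H[a]$ has the same unfolding, up to isomorphism, as exactly one node
of $H[b]$, and conversely. This bijection preserves children, so
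$H[a]\cong H[b]$ and $a=b$.

In both cases the maps $h_ie_i$ agree, being embeddings into a Finsler graph.
\end{proof}

Taking $G$ empty, we see that any set of graphs in $\K$ embeds into a single
one.

\subsection{Rigid trees and rigid graphs}

A tree is rigid if and only if distinct siblings have non-isomorphic
subtrees. Indeed, an isomorphism between two such subtrees can be used to
exchange them. If there is none, an automorphism fixes every node by
induction on depth. Thus rigid trees are the trees that describe Scott's
sets in~\cite{dagostino,gsv}.

\begin{lemma}\label{lem:rt}
A set injects into a Scott graph if and only if it injects into a rigid tree.
\end{lemma}

\begin{proof}
Given a Scott graph $G$, place the unfoldings of all its nodes below a new
root. This tree is rigid, and its first level is a copy of $G$.

Conversely, let $T$ be a rigid tree, and let $G$ be its quotient by the
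relation $T[x]\cong T[y]$. The quotient map is a covering, since it is
injective on siblings. Hence $G$ is a Scott graph and $T$ is isomorphic to
one of its unfoldings. In particular $T$ injects into $G^{<\omega}$. The
union of $G\subseteq G^+\subseteq G^{++}\subseteq\cdots$ is a Scott graph. It
has a node without children and is closed under Kuratowski pairs, so
$G^{<\omega}$ injects into it.
\end{proof}

For binary relations the next lemma is essentially in~\cite[Section
4]{chenju}.

\begin{lemma}\label{lem:rg}
Let $R\subseteq D^n$, where $n\geq1$. If $(D,R)$ is rigid, then $D$ injects
into a Finsler graph. Consequently, a set injects into a Finsler graph if
and only if it injects into a rigid graph.
\end{lemma}

\begin{proof}
If $R$ is empty then $D$ has at most one element, so assume it is not. Take
the disjoint union of $\{0,\dots,n-1\}$, $\{r\}$, $D$, $D\times n$ and $R$.
The children of a numeral are the smaller numerals, every node is a child of
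$r$, and
\begin{align*}
\ch(d)&=\{d,r\}, &
\ch(d,i)&=\{(d,i),r,d,i\}, &
\ch(t)&=\{t,r\}\cup\{(t_i,i):i<n\}.
\end{align*}
Only $r$ has all nodes as children, and only the numerals lack $r$ as a
child. Two of the remaining nodes with the same children are children of
each other, and hence equal. So the graph is extensional.

An automorphism fixes $r$ and the numerals and preserves the other three
parts. It is therefore induced by an automorphism of $(D,R)$, and is the
identity. Every node other than a numeral generates the whole graph, while
the numerals generate distinct finite ordinals. Hence this is a Finsler
graph.
\end{proof}

\section{Universes of graphs}\label{sec:universes}

In this section we fix a model $M$ of $\ZFc$ and turn its graphs into a model
of the axiom of $\K$. Graphs and embeddings are always those of $M$.

\subsection{Charts}

\begin{definition}
A \textbf{$\K$-universe} over $M$ is an $\in$-structure $B$ together with a
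collection of maps $c\colon G\to B$, for $G\in\K$, called \textbf{charts}.
Each chart is injective, and the members of $c(a)$ are exactly the $c(b)$
with $b\in\ch(a)$. Moreover:
\begin{enumerate}
\item The empty map is a chart.
\item For each embedding $e\colon G\to H$ in $\K$, the charts on $G$ are
exactly the maps $c'e$ with $c'$ a chart on $H$. We say that $c'$
\textbf{extends} $c'e$.
\item Every chart extends to one whose range contains a given element of $B$.
\end{enumerate}
\end{definition}

For Scott and Finsler graphs there is a canonical example $M^\K$, which is
interpretable in $M$. Its elements are the classes $[G,a]$, where
$a\in G\in\K$ and $[G,a]=[H,b]$ if $G[a]\cong H[b]$. The members of $[G,a]$
are the $[G,b]$ with $b\in\ch(a)$, and the only chart on $G$ is
$a\mapsto[G,a]$. Condition (3) holds by Lemma~\ref{lem:amalg}.

\begin{lemma}\label{lem:exists}
If $M$ is countable, there is a $\K$-universe over $M$ for each of the three
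classes.
\end{lemma}

\begin{proof}
Build a sequence of embeddings $\emptyset=G_0\to G_1\to\cdots$ in $\K$. A
task is a pair of embeddings $G\to G_n$ and $G\to H$ in $\K$. There are
countably many tasks, so we can arrange that each is treated at some stage
$m\geq n$, by letting $G_{m+1}$ amalgamate $G_m$ and $H$ over $G$. Let $B$ be
the direct limit, and let the charts be the composites $G\to G_n\to B$ whose
first map is an embedding. The tasks ensure (2), and the other conditions are
immediate.
\end{proof}

Let $B$ be any $\K$-universe over $M$.

\begin{lemma}\label{lem:definable}
For each formula $\varphi$ there is a relation $G\Vdash\varphi(\bar a)$,
definable in $M$, such that for every chart $c\colon G\to B$,
\[B\models\varphi(c\bar a)\quad\text{if and only if}\quad
G\Vdash\varphi(\bar a).\]
\end{lemma}

\begin{proof}
Read atomic formulas in $G$, and let $\Vdash$ commute with the connectives.
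Let $G\Vdash\exists x\,\varphi(x,\bar a)$ mean that
$H\Vdash\varphi(b,e\bar a)$ for some embedding $e\colon G\to H$ in $\K$ and
some $b\in H$. The two directions of the induction step are (3) and (2).
\end{proof}

\begin{lemma}\label{lem:dictionary}
A chart $c\colon G\to B$ induces a bijection between the subsets of $G$ in
$M$ and the elements of $B$ whose members lie in $c[G]$. The same holds for
binary relations on $G$.
\end{lemma}

\begin{proof}
Any two elements of $B$ lie in one chart, so $B$ is extensional. To realise
a subset of $G$, extend $c$ to $G^+$. To realise a relation, extend $c$ to
$G^{++}$, which has nodes for all Kuratowski pairs from $G$, and realise the
corresponding subset. Conversely, the preimage under $c$ of a set or relation
of $B$ is in $M$, by (3), Lemma~\ref{lem:definable} and Separation.
\end{proof}

\subsection{Universes as models of set theory}

\begin{theorem}\label{thm:model}
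Every $\K$-universe satisfies $\ZFc$ and the axiom of $\K$.
\end{theorem}

\begin{proof}
We have seen Extensionality. Pairing, Union and Separation follow from
Lemmas~\ref{lem:definable} and~\ref{lem:dictionary}. The power set of $c(a)$
is given by the nodes of $G^+$ whose children lie in $\ch(a)$. A chart on
$\omega+1$ gives Infinity.

For Collection, suppose that
$B\models\forall u\in c(a)\,\exists y\,\varphi(u,y,c\bar p)$. For each
$b\in\ch(a)$ there are $e\colon G\to H$ and $y\in H$ with
$H\Vdash\varphi(eb,y,e\bar p)$. Collect such witnesses in $M$, amalgamate
them over $G$, and extend $c$ to the amalgam. The images of the nodes $y$
form the required set. Replacement follows.

Now let $g$ be a graph in the sense of $B$. Choose a chart $c\colon G\to B$
whose range contains $g$ and the set of its finite paths. By
Lemma~\ref{lem:dictionary}, $g$ corresponds to a graph $g^M$ of $M$. Being
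closed, extensional, a tree, a covering or isomorphic is expressed by
quantifying over subsets and binary relations, so the correspondence
preserves and reflects these notions. In particular, each unfolding of $g$
corresponds to a tree covering $g^M$, and hence to the matching unfolding of
$g^M$. It follows that $B\models g\in\K$ if and only if $g^M\in\K$.

If $g$ is a transitive set, then $g^M$ is a closed subgraph of $G$, so
$g\in\K$. Conversely, suppose that $g\in\K$ and that $d\in B$ is an
isomorphism from a closed subgraph $g_0$ onto a transitive set. We may assume
that $d$ is in the range of $c$, so that it corresponds to an embedding
$g_0^M\to G$. Amalgamate $g^M$ and $G$ over $g_0^M$, and extend $c$ to the
amalgam. This extends $d$ to an isomorphism from $g$ onto a transitive set,
which lies in $B$ by Lemma~\ref{lem:dictionary}. For extensional graphs this
is BAFA. For the other two classes, take $g_0$ empty.
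\end{proof}

\subsection{Stratified consequences}

\begin{theorem}\label{thm:stratified}
Suppose that, in $M$, every set injects into a graph in $\K$. Then $M$ and
$B$ satisfy the same stratified sentences.
\end{theorem}

\begin{proof}
Fix a stratification with types at most $n$. A \emph{link} consists of a
chart $c\colon G\to B$ and, in $M$, injections $f_i\colon X_i\to G$ for
$i\leq n$, such that
\[X_{i+1}\subseteq\mathcal P(X_i)\qquad\text{and}\qquad
\ch(f_{i+1}(x))=f_i[x].\]
If variables of type $i$ take values in $X_i$, the maps $cf_i$ preserve and
reflect stratified atomic formulas. There is an empty link. So it suffices to
show that a link can be extended to put any $x\in M$ into $X_i$, and to put
any $y\in B$ into the range of $cf_i$.

Given $x$, add it to $X_i$, add its members to $X_{i-1}$, and continue down
to $X_0$. The set of new elements of $X_0$ injects into a graph in $\K$.
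After amalgamating, we may assume that it injects into $G$. In $B$, its image
has a copy disjoint from $c[G]$. Extend the chart to contain this copy. By
Lemma~\ref{lem:dictionary}, we can now extend $f_0$ injectively. The equation
above then determines injective extensions of $f_1,\dots,f_i$, once we pass
from $G$ to $G^+$ at each step.

Given $y$, extend the chart so that $y=c(b)$. For $j\leq i$, let $Y_j$
consist of $f_j[X_j]$ and the endpoints of the paths of length $i-j$ from
$b$. Adjoin to $X_0$ a disjoint copy of $Y_0\setminus f_0[X_0]$, so that
$f_0$ becomes a bijection onto $Y_0$. Successively for $j<i$, replace
$X_{j+1}$ by $\{f_j^{-1}[\ch(a)]:a\in Y_{j+1}\}$. As $G$ is extensional,
$f_{j+1}$ extends to a bijection onto $Y_{j+1}$ satisfying the equation.
\end{proof}

\begin{theorem}\label{thm:main}
For every stratified sentence $\varphi$:
\begin{enumerate}
\item $\ZFc+\mathrm{SAFA}\vdash\varphi$ if and only if
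$\ZFc+\mathrm{RT}\vdash\varphi$;
\item $\ZFc+\mathrm{FAFA}\vdash\varphi$ if and only if
$\ZFc+\mathrm{RG}\vdash\varphi$;
\item $\ZFc+\mathrm{BAFA}\vdash\varphi$ if and only if $\ZFc\vdash\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every set is contained in a transitive set. So SAFA implies RT and FAFA
implies RG, by Lemmas~\ref{lem:rt} and~\ref{lem:rg}. This gives the
implications from right to left.

For the converse, let $M$ be a countable model of the theory on the right.
Every set of $M$ injects into a graph in $\K$. In (1) and (2) this follows
from the same lemmas, and in (3) we give each element itself as its only
child. By Lemma~\ref{lem:exists} there is a $\K$-universe over $M$. It
satisfies $\varphi$ by Theorem~\ref{thm:model}, and hence so does $M$, by
Theorem~\ref{thm:stratified}.
\end{proof}

\section{Separating the axioms}\label{sec:separation}

Coret's axiom implies RT by Lemma~\ref{lem:rt}, and RT implies RG. In this
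section we show that neither implication reverses.

\subsection{Permutation models}

We use permutation models with Quine atoms $a=\{a\}$, as
in~\cite{felgner}; see also~\cite[Chapter 4]{jech}. The ambient universe
satisfies $\ZFm+\mathrm{AC}$ and is the cumulative hierarchy
$\bigcup_\alpha V_\alpha(A)$ over a set $A$ of such atoms. A group $\Gamma$
of permutations of $A$ acts on this universe. A subgroup is \textbf{open} if
it contains the pointwise stabiliser of a finite set of atoms. A finite set
of atoms is a \textbf{support} of $x$ if its pointwise stabiliser fixes $x$.

The sets that hereditarily have supports form the permutation model $N$. It
satisfies $\ZFm$, and also Collection, because it is a cumulative hierarchy
over $A$. A set of elements of $N$ belongs to $N$ exactly when it is
invariant under an open subgroup.

For the rest of the paper, $\K$ is the class of Scott graphs or of Finsler
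graphs.

\begin{lemma}\label{lem:atoms}
If, in $N$, the set $A$ injects into a graph in $\K$, then so does every set.
\end{lemma}

\begin{proof}
Work in $N$. The hypothesis gives an injection $\iota$ of $A$ into $N^\K$.
Consider the equations
\[j(a)=\langle0,\iota(a)\rangle\quad(a\in A),\qquad
j(x)=\langle1,\{j(y):y\in x\}\rangle\quad(x\notin A),\]
with the right-hand sides computed in $N^\K$. By induction on rank, a
solution on $V_\alpha(A)$ is unique and injective. By induction on $\alpha$,
there is a solution of the form $x\mapsto[G,f(x)]$ with
$f\colon V_\alpha(A)\to G$. Here the initial and successor steps use
Lemma~\ref{lem:plus}, and limit steps use Collection and
Lemma~\ref{lem:amalg}.
\end{proof}

\subsection{Scott's axiom and Multiple Choice}\label{sec:binary}

Under AC the full binary tree is far from rigid. Without AC it need not be.

\begin{lemma}\label{lem:forest}
Suppose that $A$ is a disjoint union of full binary trees, and that $\Gamma$
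preserves this graph. Suppose also that for each node $c$, some element of
$\Gamma$ exchanges the two subtrees below $c$ and fixes all other atoms. Then
$A$ is a Scott graph in $N$.
\end{lemma}

\begin{proof}
The unfolding at $a$ is isomorphic to $A[a]$. Suppose $f\colon A[a]\to A[b]$
is an isomorphism in $N$ with $a\neq b$. Choose $k$ greater than the depth of
every atom in a support of $f$, and let $c$ lie $k$ steps below $a$. Then
$f(c)$ lies $k$ steps below $b$, so $f(c)\neq c$. Replacing $f$ by its
inverse if necessary, assume that $c$ is at least as deep as $f(c)$. The
exchange below $c$ fixes $f$ and both children of $f(c)$, but swaps the
children of $c$. This contradicts the injectivity of $f$.
\end{proof}

\begin{theorem}\label{thm:binary}
The theory $\ZFc+\mathrm{SAFA}+\mathrm{MC}+\neg\mathrm{AC}$ is consistent,
and likewise with FAFA in place of SAFA. In particular, neither axiom implies
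Coret's axiom.
\end{theorem}

\begin{proof}
Let $A=2^{<\omega}$, and let $\Gamma$ be the automorphism group of this tree.
No choice function on the pairs of siblings has a support, so AC fails in
$N$.

Open subgroups have finite index, so every element of $N$ has a finite orbit.
Let $H$ be the stabiliser of a disjoint family of non-empty sets in $N$.
Choose one member of the family from each $H$-orbit, and one element of each
chosen member. The union of the $H$-orbits of these elements is in $N$ and
witnesses MC.

By Lemmas~\ref{lem:forest} and~\ref{lem:atoms}, Theorems~\ref{thm:model}
and~\ref{thm:stratified} apply, so $N^\K$ is the required model. Coret's
axiom fails there, since it yields $\mathrm{MC}\to\mathrm{AC}$ as in
Proposition~\ref{prop:afa}.
\end{proof}

\subsection{A set that fits into no rigid tree}

Consider finite vector spaces over $\Ftwo$ equipped with an arbitrary linear
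order, unrelated to the addition. They form a Fra\"iss\'e class: to
amalgamate, take the pushout of the spaces and any common extension of the
orders. Let $W$ be the Fra\"iss\'e limit~\cite[Section 7.1]{hodges}. Thus
every finite ordered extension of a finite subspace $E\subseteq W$ embeds in
$W$ over $E$, and isomorphisms between finite ordered subspaces extend to
automorphisms of $W$. Write $\Fix(E)$ for the group of automorphisms of $W$
that fix $E$ pointwise.

\begin{lemma}\label{lem:functional}
Let $E\subseteq W$ be a finite subspace.
\begin{enumerate}
\item $\Fix(E)$ fixes no vector outside $E$.
\item Every $\Fix(E)$-invariant linear map $\phi\colon W\to\Ftwo$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), given $v\notin E$, amalgamate two copies of $E+\langle v\rangle$
over $E$. The second copy of $v$ is an image of the first under $\Fix(E)$.

For (2), let $v\in W$. Enlarging $E$, we may assume that $v\in E$. For
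$u\in\{0,v\}$, order $E\oplus\langle x,y\rangle$ in four consecutive blocks
\[E\;<\;E+x\;<\;E+y\;<\;E+(x+y+u).\]
Within each block $E+w$, with $w$ as displayed, copy the order of $E$ along
$e\mapsto e+w$. Embed these spaces in $W$ over $E$. For both values of $u$,
the vectors $x$, $y$ and $x+y+u$ all have the same isomorphism type over $E$.
So $\phi$ takes one value $\epsilon$ on all of them. Linearity gives
$\epsilon=\epsilon+\epsilon+\phi(u)$. Hence $\phi(v)=\epsilon=\phi(0)=0$.
\end{proof}

Let $A=W\times\Ftwo$, and let $\Gamma$ consist of the permutations
\[(v,t)\longmapsto(kv,\,t+z(v)),\]
where $k$ is an automorphism of the ordered space $W$ and
$z\colon W\to\Ftwo$ is linear. For $h\in\Gamma$, write $\bar h$ for its
component $k$. The elements with $\bar h=1$ form a normal subgroup $Z$, which
we identify with the dual space of $W$. Conjugation is given by
$hzh^{-1}=z\circ\bar h^{-1}$. For a finite subspace $E$, let $\Gamma_E$ be
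the pointwise stabiliser of $E\times\Ftwo$. Then $Z\cap\Gamma_E$ is the
annihilator $E^\perp$. Let $N$ be the resulting permutation model.

\begin{proposition}\label{prop:rigid}
In $N$, the set $A$ injects into a Finsler graph.
\end{proposition}

\begin{proof}
Equip $A$ with its addition and with the preorder pulled back from $W$. Both
are $\Gamma$-invariant, and their product is a single $5$-ary relation with
the same automorphisms. By Lemma~\ref{lem:rg}, it suffices to show that an
automorphism $f\in N$ is trivial.

Let $\Gamma_E$ fix $f$. Then $f$ induces an order automorphism $\bar f$ of
$W$ that commutes with $\Fix(E)$. For each finite subspace $F\supseteq E$,
the group $\Fix(F)$ fixes $\bar f[F]$ pointwise. So $\bar f[F]\subseteq F$ by
Lemma~\ref{lem:functional}(1), and $\bar f$ is the identity on the finite
linear order $F$. Thus $f(v,t)=(v,t+\phi(v))$ for some function $\phi$. It is
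linear and $\Fix(E)$-invariant, and hence zero.
\end{proof}

So no non-zero element of $Z$ belongs to $N$ as a permutation of $A$.
Nevertheless, $Z$ cannot be detected by looking at stabilisers.

\begin{lemma}\label{lem:normalise}
$Z$ normalises every open subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
Let $H\supseteq\Gamma_E$, and put $F=\bigcap_{h\in H}\bar hE$. This is a
finite linearly ordered set preserved by each $\bar h$, so each $\bar h$
fixes it pointwise.

The group $H$ contains $E^\perp$ and therefore its conjugates
$(\bar hE)^\perp$. Since $F$ is already the intersection of finitely many of
the spaces $\bar hE$, the sum of these conjugates is $F^\perp$. Hence
$F^\perp\subseteq H$.

For $z\in Z$ and $h\in H$, the commutator
$zhz^{-1}h^{-1}=z+z\circ\bar h^{-1}$ vanishes on $F$. It therefore lies in
$H$, and so does $zhz^{-1}$.
\end{proof}

\begin{proposition}\label{prop:notree}
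In $N$, the set $A$ does not inject into a rigid tree.
\end{proposition}

\begin{proof}
Let $T$ be a tree and $\iota\colon A\to T$ an injection, both in $N$ and
fixed by $\Gamma_E$. Then $\Gamma_E$ acts on $T$ by automorphisms. Write
$H_y$ for the stabiliser in $\Gamma_E$ of a node $y$. It is open, so by
Lemma~\ref{lem:normalise},
\begin{equation}\label{eq:stab}
H_{zy}=zH_yz^{-1}=H_y\qquad\text{for all }z\in E^\perp.
\end{equation}
A non-zero $z\in E^\perp$ moves an atom, and hence a node. Let $x$ be a node
of least depth moved by $z$. Then $x$ and $zx$ are distinct siblings, and
both have stabiliser $H=H_x$. We construct an $H$-equivariant isomorphism
$\theta\colon T[x]\to T[zx]$. Such a map lies in $N$, and shows that $T$ is
not rigid there.

We work in the ambient universe, one level at a time, and maintain the
condition $\theta(y)\in E^\perp y$. Start with $\theta(x)=zx$. Suppose that
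$\theta$ is an equivariant bijection between the $n$th levels. Choose a
representative $y$ of each $H$-orbit on level $n$ of $T[x]$, and an element
$z_y\in E^\perp$ with $\theta(y)=z_yy$. Note that $H_y\subseteq H$. Choose
also a representative $c$ of each $H_y$-orbit on $\ch(y)$. The chosen nodes
$c$ represent each $H$-orbit on level $n+1$ of $T[x]$ exactly once.

Since $z_y$ normalises $H_y$, it maps the $H_y$-orbits on $\ch(y)$
bijectively to the $H_y$-orbits on $\ch(\theta(y))$. So the nodes $z_yc$
represent each $H$-orbit on level $n+1$ of $T[zx]$ exactly once.
By~\eqref{eq:stab}, $c$ and $z_yc$ have the same stabiliser. Therefore
\[\theta(hc)=hz_yc\qquad(h\in H)\]
is a well-defined equivariant bijection between these levels. The parent of
$\theta(hc)$ is $hz_yy=\theta(hy)$, as required. Finally,
$\theta(hc)=(hz_yh^{-1})hc$ and $hz_yh^{-1}\in E^\perp$, so the induction
continues.
\end{proof}

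\begin{theorem}\label{thm:vector}
The theory $\ZFc+\mathrm{FAFA}+\neg\mathrm{RT}$ is consistent.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rigid} and Lemma~\ref{lem:atoms}, every set of $N$
injects into a Finsler graph. By Proposition~\ref{prop:notree}, RT fails in
$N$. Apply Theorems~\ref{thm:model} and~\ref{thm:stratified}.
\end{proof}

\begin{corollary}
Over $\ZFc$, the sets of stratified consequences of AFA, SAFA, FAFA and BAFA
form a strictly decreasing chain.
\end{corollary}

\begin{proof}
The inclusions follow from Proposition~\ref{prop:afa} and
Theorem~\ref{thm:main}. The sentence $\mathrm{MC}\to\mathrm{AC}$ separates
the first two theories, and RT the next two. The last two are separated by
RG, whose unprovability is due to Pinsky~\cite{pinsky}. Indeed, let $\Gamma$
be the full symmetric group of an infinite set $A$, and suppose that $A$
injects into a graph in $N$. A transposition of two atoms outside the
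supports of the graph and the injection acts on the graph as a non-trivial
automorphism. This automorphism is supported by those supports together with
the two atoms.
\end{proof}

\section{Collection and cardinal numbers}\label{sec:cardinals}

In this section we show that the two remaining conclusions of
Proposition~\ref{prop:afa} also fail for the axioms of Scott and Finsler. We
use a set that has many copies, each made rigid by its own supply of binary
trees, so that no copy is preferred.

\subsection{The model}

Let $(p_j)_{j\in\omega}$ list every odd prime infinitely often, and put
$S_j=\omega\times\mathbb Z/p_j$. The atoms are the tuples
\[(j,i,s,w),\qquad j,i\in\omega,\quad s\in S_j,\quad w\in2^{<\omega}.\]
The atoms with a given $j$ form a \textbf{block}, and those with a given
$(j,i)$ form a \textbf{grove}. So a grove is an $S_j$-indexed family of
binary trees. Let $\Gamma$ be the group of permutations
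\[(j,i,(n,r),w)\longmapsto
\bigl(\pi j,\ \rho_ji,\ (n,r+\tau_j(n)),\ \alpha_{j,i,n,r}w\bigr).\]
Here $\pi$ and the $\rho_j$ are permutations of $\omega$ with
$p_{\pi j}=p_j$, each $\tau_j$ is in $(\mathbb Z/p_j)^\omega$, and each
$\alpha_{j,i,n,r}$ is an automorphism of the binary tree. Note that the same
$\tau_j$ acts on all groves of a block.

Let $N$ be the permutation model and put $\Su=N^\K$, representing each class
$[G,a]$ by its pairs of least rank. Then $\Gamma$ acts on $\Su$ by
automorphisms, and each element of $\Su$ has a support. We will often use the
following fact.

\begin{quote}
$(*)$ An ambient set of elements of $\Su$ that is invariant under an open
subgroup is the set of members of an element of $\Su$.
\end{quote}

Indeed, such a set lies in $N$, so Lemmas~\ref{lem:amalg}
and~\ref{lem:dictionary} apply to the graphs that represent its elements.
From here on, membership and transitive closures are those of $\Su$.

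\begin{definition}
Let $F$ be a finite set of groves, and let $\Gamma_F$ be the subgroup that
fixes every atom in them. An element $x\in\Su$ is \textbf{$F$-based} if
$\Gamma_F$ fixes every member of $\TC(\{x\})$. Let $\Su_0$ be the class of
elements that are $F$-based for some finite $F$.
\end{definition}

The class $\Su_0$ is transitive and $\Gamma$-invariant, and a set of
$F$-based elements is $F$-based. For a finite set $J$ of blocks that includes
the blocks of the groves in $F$, let $\Gamma_{F,J}$ consist of those elements
of $\Gamma_F$ with $\pi j=j$ and $\tau_j=0$ for all $j\in J$. If $J$ contains
no other blocks, then $\Gamma_{F,J}=\Gamma_F$.

\begin{lemma}\label{lem:support}
If $\Gamma_{F,J}$ fixes $y\in\Su_0$, then it fixes every member of
$\TC(\{y\})$.
\end{lemma}

\begin{proof}
Let $y$ be $F'$-based, let $u\in\TC(\{y\})$ have support $D$, and let
$\gamma\in\Gamma_{F,J}$. We first find a simpler $\gamma'\in\Gamma_{F,J}$
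that agrees with $\gamma$ on $D$. Replace $\pi$, and the $\rho_j$ for blocks
meeting $D$, by permutations that move finitely many indices and agree with
the old ones on the indices occurring in $D$, $F$ and $J$. Keep $\tau_j$ for
the blocks meeting $D$, keep the tree automorphisms for the groves meeting
$D$, and make all other components trivial.

Then $\gamma'$ is the identity on all but finitely many blocks. In each block
of $J$, it is the identity on all but finitely many groves. So, by permuting
indices, we find $\delta\in\Gamma_{F,J}$ that carries every grove of $F'$ to
a grove on which $\gamma'$ is the identity. Thus
$\delta^{-1}\gamma'\delta\in\Gamma_{F'}$. Since $\delta$ fixes $y$, we have
$\delta^{-1}u\in\TC(\{y\})$, so this element is fixed by
$\delta^{-1}\gamma'\delta$. Hence $\gamma u=\gamma'u=u$.
\end{proof}

\begin{proposition}\label{prop:inner}
$\Su_0$ satisfies $\ZFm$ and the axiom of $\K$.
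\end{proposition}

\begin{proof}
The class $\Su_0$ contains $\omega$ and is closed under the pairs, unions,
subsets and power sets of $\Su$. A subset defined over $\Su_0$ is invariant
under the stabiliser of its parameters, so Separation follows from $(*)$.

For Replacement, suppose that a formula defines over $\Su_0$ a function on
$x$, where $x$ and the parameters are $F$-based. The group $\Gamma_F$ fixes
each argument, and hence each value. So the values are $F$-based by
Lemma~\ref{lem:support}, and they form a set by $(*)$.

By the closure properties above, $\Su_0$ and $\Su$ agree on which graphs are
in $\K$. So the transitive sets of $\Su_0$ are in $\K$. If $g\in\K$ is
$F$-based, then in $\Su$ it has a unique isomorphism $d$ onto a transitive
set. The group $\Gamma_F$ fixes $g$ and its nodes, and hence $d$ and its
values. So $d$ and its range are $F$-based.
\end{proof}

By Lemma~\ref{lem:forest}, $A$ is a Scott graph in $N$. Hence the elements
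\[x_{j,i,s}=[A,(j,i,s,\emptyset)]\]
of $\Su$ are distinct, and each is based on its own grove. By $(*)$, the set
$X_{j,i}=\{x_{j,i,s}:s\in S_j\}$ is in $\Su_0$.

\subsection{Failure of Collection}

Call a sequence $(y_n)_{n\in\omega}$ of $p$-element sets
\textbf{$p$-indivisible} if there is no sequence of non-empty proper subsets
of the $y_n$.

\begin{proposition}\label{prop:collection}
In $\Su_0$ there is a $p$-indivisible sequence for each odd prime $p$, but no
set contains such a sequence for every odd prime.
\end{proposition}

\begin{proof}
If $p=p_j$, take $y_n=\{x_{j,0,(n,r)}:r\in\mathbb Z/p\}$. This sequence is in
$\Su_0$ by $(*)$. Given a sequence of subsets, for large $n$ the element of
$\Gamma$ whose only non-trivial component is $\tau_j(n)=1$ fixes a support of
that sequence. It permutes $y_n$ cyclically, so the $n$th subset is empty or
all of $y_n$.

Now let $F$ be finite, let $J$ be the set of its blocks, and let $p$ be an
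odd prime different from $p_j$ for all $j\in J$. It suffices to show that no
$F$-based sequence $y$ of $p$-element sets is $p$-indivisible. Let $H$ be the
open subgroup that fixes $y$ and maps each grove of $F$ to itself.

Suppose that $H$ is transitive on some $y_n$. By Cauchy's theorem, some
$h\in H$ acts on $y_n$ as a $p$-cycle. Let $h'$ have the same $\tau_j$ as $h$
for $j\in J$, the same tree automorphisms on the groves of $F$, and trivial
components otherwise. Then $h^{-1}h'\in\Gamma_F$, so $h'$ acts on $y_n$ as
the same $p$-cycle. But each orbit of $h'$ on atoms has size $2^k$ or
$2^kp_j$ with $j\in J$. So a power of $h'$ with exponent prime to $p$ fixes
supports of all members of $y_n$, which is a contradiction.

Thus each $H$-orbit on each $y_n$ is a proper subset. Choose one for each $n$
in the ambient universe. By $(*)$, the resulting sequence is in $\Su_0$.
\end{proof}

\subsection{Undefinability of cardinals}

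\begin{lemma}\label{lem:commute}
Let $t\in\Su$ be transitive, and let $H$ be an open subgroup that fixes $t$.
If $\gamma\in\Gamma$ satisfies $\gamma hu=h\gamma u$ for all $h\in H$ and
$u\in t$, then $\gamma$ fixes every member of $t$.
\end{lemma}

\begin{proof}
The set of pairs $\langle u,\gamma u\rangle$ with $u\in t$ is $H$-invariant,
so it is a function in $\Su$ by $(*)$. This function and the inclusion are
both embeddings of $t$ into the Finsler graph $t\cup\gamma t$, so they are
equal.
\end{proof}

\begin{proposition}\label{prop:cardinals}
No cardinality function is definable over $\Su_0$, even with parameters.
\end{proposition}

\begin{proof}
Suppose that $C$ is one, with $F$-based parameters. Let $J$ be the set of
blocks of $F$, and choose distinct $j,j'\notin J$ with $p_j=p_{j'}$.

The bijection $x_{j,i,s}\mapsto x_{j,i',s}$ is in $\Su_0$ by $(*)$. So
$c=C(X_{j,i})$ does not depend on $i$. On the other hand, there is no
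bijection $X_{j,0}\to X_{j',0}$ in $\Su$. For large $n$, it would be fixed by
the element whose only non-trivial component is $\tau_j(n)=1$, which moves
members of $X_{j,0}$ and no member of $X_{j',0}$. Therefore
$C(X_{j',0})\neq c$.

Let $\Delta$ be the group of those elements of $\Gamma_F$ with $\pi j=j$. It
fixes $c$. Put $t=\TC(\{c\})$, and let $H$ be the open subgroup that fixes
$c$ and maps each of the blocks $j$ and $j'$ to itself. We show in three
steps that more and more permutations fix $t$ pointwise.

First, the subgroup $\Delta_0=\Gamma_{F,J\cup\{j\}}$ of $\Delta$ does so, by
Lemma~\ref{lem:support}.

Second, let $\tau\in\Gamma$ have $\tau_j$ as its only non-trivial component.
For $h\in H$, the commutator $\tau^{-1}h^{-1}\tau h$ is the identity outside
block $j$. Its $\tau_j$-component is zero, as $(\mathbb Z/p_j)^\omega$ is
abelian. So it lies in $\Delta_0$, and $\tau$ fixes $t$ pointwise by
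Lemma~\ref{lem:commute}. These elements $\tau$ generate $\Delta$ together
with $\Delta_0$, so $\Delta$ fixes $t$ pointwise.

Third, let $\sigma\in\Gamma_F$ exchange the indices $j$ and $j'$, with all
other components trivial. For $h\in H$, the commutator
$\sigma^{-1}h^{-1}\sigma h$ preserves both blocks and is the identity outside
them. So it lies in $\Delta$, and $\sigma$ fixes $t$ pointwise by
Lemma~\ref{lem:commute}.

In particular, $c=\sigma c=C(\sigma X_{j,0})=C(X_{j',0})$, a contradiction.
\end{proof}

Propositions~\ref{prop:inner}, \ref{prop:collection}
and~\ref{prop:cardinals} together give the result of this section.

\begin{theorem}\label{thm:cardinals}
Each of $\ZFm+\mathrm{SAFA}$ and $\ZFm+\mathrm{FAFA}$ has a model in which
Collection fails and no cardinality function is definable from parameters.
\end{theorem}

\section{Conclusion and future work}

Without choice, the four anti-foundation axioms prove different theorems of
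ordinary mathematics. Aczel's axiom says that every set can be coded by
wellfounded sets, Scott's that it can be coded in a rigid tree, and Finsler's
that it can be coded in a rigid graph. Boffa's imposes no condition. Of the
first three, only Aczel's recovers Collection and cardinal numbers.

Our conservativity theorem assumes Collection, and
Theorem~\ref{thm:cardinals} shows that SAFA and FAFA do not supply it. We
have not described the stratified consequences of these axioms over
Replacement alone. It would also be useful to find a familiar theorem of
algebra or combinatorics that is equivalent to RT, as Frucht's theorem is to
RG.

\end{document}
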